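# A short proof of well-posedness for the stochastic third grade fluid equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Cipriano, Didier and Guerra on $H^2$ solutions of the planar stochastic third grade fluid equation with Navier slip boundary conditions. We exhibit a quadratic energy, equivalent to the squared $H^2$ norm, that obeys a linear Gronwall inequality. One comparison estimate then gives both convergence of the Galerkin scheme and uniqueness. All estimates of the nonlinear terms are proved here. The argument also removes the exponential moment assumption on the data and the sublinear growth assumption on the noise.

## 1. Introduction

### The problem

Let $\mathcal O\subset\mathbb R^2$ be a bounded, simply connected domain with sufficiently regular boundary $\Gamma$; class $C^4$ is enough. Except in the final remark, $\mathcal O$ is not axisymmetric, that is, not a disc. Let $\mathrm n$ be the outer unit normal and $\mathrm t=(-\mathrm n_2,\mathrm n_1)$. Fix $T>0$, $\nu\ge0$, $\alpha=\alpha_1>0$, $\alpha_2\in\mathbb R$ and $\beta>0$. Put
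$$A(y)=\nabla y+\nabla y^\top,\qquad v(y)=y-\alpha\Delta y,\qquad [y,\phi]=y\cdot\nabla\phi-\phi\cdot\nabla y .$$
With $A=A(Y)$ and $v=v(Y)$, the equation is
$$dv=\Big(-\nabla\pi+\nu\Delta Y-Y\cdot\nabla v-\sum_j v^j\nabla Y^j+\operatorname{div}\big((\alpha_1+\alpha_2)A^2+\beta|A|^2A\big)+U\Big)dt+\sigma(t,Y)\,d\mathcal W .$$
It is supplemented by $\operatorname{div}Y=0$, by $Y(0)=Y_0$, and by $Y\cdot\mathrm n=A\mathrm n\cdot\mathrm t=0$ on $\Gamma$.

Here $\mathcal W$ is an $\mathbb R^m$-valued Wiener process for a complete filtration $(\mathcal F_t)$. The datum $Y_0$ is $\mathcal F_0$-measurable, and $U$ is progressively measurable with values in $L^2$.

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm, and $\|\cdot\|_q$ for the $L^q$ norm. Set
$$H=\{y\in L^2:\operatorname{div}y=0,\ y\cdot\mathrm n|_\Gamma=0\},\qquad V=H\cap H^1,$$
$$W=\{y\in V\cap H^2:\ A(y)\mathrm n\cdot\mathrm t|_\Gamma=0\},$$
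$$(y,\phi)_V=(y,\phi)+\tfrac\alpha2(A(y),A(\phi)),\qquad \|y\|_W=\|y\|_{H^2}.$$

A *solution* is a progressively measurable $V$-valued process $Y$ with paths a.s. in $L^\infty(0,T;W)$ such that, for every $\phi\in V$ and a.e. on $\Omega\times[0,T]$,
$$\begin{aligned}(v(Y(t)),\phi)={}&(v(Y_0),\phi)+\int_0^t\Big\{([Y,\phi],v)-\tfrac\nu2(A,A(\phi))+(U,\phi)\Big\}ds\\&-\int_0^t\big((\alpha_1+\alpha_2)A^2+\beta|A|^2A,\nabla\phi\big)ds+\int_0^t(\sigma(s,Y),\phi)\,d\mathcal W .\end{aligned}\tag{1}$$
This is [CDG, Definition 4.1] without its moment requirement. Solutions that agree a.e. are identified.

**Theorem.** *Let $\sigma:[0,T]\times V\to(L^2)^m$ be measurable, with*
$$\|\sigma(t,0)\|\le K,\qquad\|\sigma(t,y)-\sigma(t,z)\|\le K\|y-z\|_V .$$
*Let $p\ge2$ and assume that*
$$D_p:=\mathbb E\Big(1+\|Y_0\|_W^2+\int_0^T\|U\|^2dt\Big)^{p/2}<\infty .$$
*Then there is a unique solution $Y$. It has a representative with paths in $C([0,T];V)$, and it belongs to $L^p(\Omega;L^\infty(0,T;W))$, with*
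$$\mathbb E\sup_{t\le T}\|Y(t)\|_W^p\le C\,D_p .$$

As usual, measurability in $L^\infty(0,T;W)$ is meant in the weak-* sense. Constants $C$ depend only on $\mathcal O,\nu,\alpha,\beta,K,T,p$.

### Previous results

Busuioc and Iftimie proved deterministic global existence of $H^2$ solutions, with uniqueness in dimension two. They treated the whole space in [BI1] and Navier conditions in [BI2].

Cipriano, Didier and Guerra [CDG, Theorem 4.2] obtained existence and uniqueness in $L^p(\Omega;L^\infty(0,T;W))$ for the stochastic equation. Besides the Lipschitz condition and $Y_0\in L^p(\Omega;W)$, they assume
$$p\ge6,\qquad \|\sigma(t,y)\|^2\le C\big(1+\|y\|_{W^{1,4}}^\gamma\big),\qquad \mathbb E\,e^{\lambda(\|Y_0\|_V^2+\int_0^T\|U\|^2dt)}<\infty\tag{2}$$
for some $0\le\gamma<2$ and $\lambda>0$. These hypotheses imply ours. The condition $\alpha_1>0$ is in force there too, since $\|\cdot\|_V$ is taken to be equivalent to the $H^1$ norm.

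I know of no other proof of their theorem. Related work treats martingale solutions in three dimensions [AC], local $H^3$ solutions [TC], $H^1$ martingale solutions with Dirichlet conditions [NCT], and additive noise on the torus [KC].

### What is new

**A linear $H^2$ estimate.** The proof in [CDG] imports its $H^2$ inequalities from [BI2], and they lead to a term $\|Y\|_{W^{1,4}}^4\|Y\|_W^2$. Controlling that term takes three successive stochastic estimates: an $H^1$ bound, an exponential moment bound, and an exponentially weighted $H^2$ bound. Lemma 1 below has only $C\|y\|_W^2$ on its right side, so one application of Itô's formula suffices. This is why (2) can be dropped. The boundary contribution of the cubic term is computed exactly, as a single curvature integral.

**One estimate for existence and uniqueness.** In [CDG], four weak limits are extracted and then identified by the method of Breckner [B], using a second exponential weight, a nonlinear differential inequality and continuation in time. We show instead, by a linear Gronwall inequality, that the Galerkin sequence is Cauchy in probability. The same computation shows that it converges to any given solution.

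Several ingredients are known. Testing with the projection of $v(y)$, and using the resulting dissipation $\int|A|^2|\nabla A|^2$, comes from [BI1, BI2]. Our curvature identity is in the spirit of [Gr, §3.1]. Tracking the growth of Sobolev constants is Yudovich's device [Y], used for this equation in [BI1]. Pairwise comparison of Galerkin approximations is used for the stochastic Navier–Stokes equations in [GZ].

## 2. Preliminaries

Besides standard stochastic calculus and $W^{k,q}$ regularity for the Dirichlet Laplacian [GT, Chapter 9], we use the following classical facts.

* **Sobolev and trace inequalities.** We have $\|f\|_q\le C\sqrt q\,\|f\|_{H^1}$ for $2\le q<\infty$ (see [T]), and $\int_\Gamma f^2\le C\|f\|\,\|f\|_{H^1}$. The space $H^2\subset L^\infty$ is an algebra.
* **Korn's inequality.** For $q=2,4$, we have $\|y\|_{W^{1,q}}\le C(\|A(y)\|_q+\|y\|)$.
* **Helmholtz projection.** The orthogonal projection $\mathbb P:L^2\to H$ is bounded in $L^4$ [Ga, §III.1].
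* **Linear Stokes regularity.** The map $Ly=\mathbb Pv(y)$ is an isomorphism from $W$ onto $H$ [BR, CC].

A nonzero rigid motion can be tangent to $\Gamma$ only if $\mathcal O$ is a disc. The usual argument with Rellich's theorem therefore removes the lower order term from Korn's inequality:
$$\|y\|_{W^{1,4}}\le C\|A(y)\|_4\qquad(y\in W).\tag{3}$$

**Integration by parts.** For $y\in W$ and $f\in H^1$ we have $(y\cdot\nabla f,f)=0$. If $S\in H^1$ is a symmetric matrix field with $S\mathrm n\cdot\mathrm t=0$ on $\Gamma$, then
$$(\operatorname{div}S,\phi)=-\tfrac12(S,A(\phi))\qquad(\phi\in V).\tag{4}$$
Since $\operatorname{div}A(y)=\Delta y$, it follows that
$$(Ly,\phi)=(v(y),\phi)=(y,\phi)_V\qquad(y\in W,\ \phi\in V).$$
Thus $J=L^{-1}\mathbb P:L^2\to W$ is bounded and satisfies $(Jf,\phi)_V=(f,\phi)$.

**The bracket.** Let $\nabla^\perp=(-\partial_2,\partial_1)$. It maps $H^1_0$ into $H$. For $y,\phi\in W$ we have $[y,\phi]=\nabla^\perp(y_1\phi_2-y_2\phi_1)$. The function in parentheses lies in $H^2\cap H_0^1$, because both fields are tangent to $\Gamma$. Hence $[y,\phi]\in V$, and
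$$\|[y,\phi]\|_V\le C\|y\|_W\|\phi\|_W,\qquad \|[y,\phi]\|\le C\|y\|_W\|\phi\|_V.\tag{5}$$
The second bound follows from Hölder's inequality and holds for all $\phi\in V$.

**Vorticity** (see [CMR]). Let $\partial_s$ be the derivative along $\mathrm t$, and let $\kappa$ be the curvature, so that $\partial_s\mathrm n=\kappa\mathrm t$. Take $y\in W$ and put $\omega=\partial_1y_2-\partial_2y_1$.

Differentiating $y\cdot\mathrm n=0$ gives $\partial_sy\cdot\mathrm n=-\kappa\,y\cdot\mathrm t$. The slip condition reads $\partial_{\mathrm n}y\cdot\mathrm t+\partial_sy\cdot\mathrm n=0$. So on $\Gamma$,
$$\omega=\partial_{\mathrm n}y\cdot\mathrm t-\partial_sy\cdot\mathrm n=2\kappa\,y\cdot\mathrm t .$$
Fix an extension $\zeta\in C^2(\overline{\mathcal O})$ of $2\kappa\mathrm t$. Then
$$\Delta y=\nabla^\perp\omega,\qquad \omega-\zeta\cdot y\in H^1_0.\tag{6}$$

**The basis.** The operator $L^{-1}$ is compact, symmetric and positive on $H$. Choose an orthonormal basis of $H$ with $Le_i=\mu_ie_i$ and $\mu_i\uparrow\infty$. It is also an orthogonal basis of $V$. The projection $P_n$ onto $W_n=\operatorname{span}(e_1,\dots,e_n)$ is orthogonal in both spaces and commutes with $L$. Expanding in the basis gives
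$$\|P_nu\|_W\le C\|u\|_W,\qquad\|u-P_nu\|_V\le C\delta_n\|u\|_W,\qquad \delta_n:=\mu_n^{-1/2}.\tag{7}$$

Each $y=e_i$ belongs to $C^2(\overline{\mathcal O})$. Indeed, $-\alpha\Delta\omega=(\mu_i-1)\omega$ with the boundary values given by (6). Also $y=\nabla^\perp\psi$, where $\Delta\psi=\omega$ and $\psi|_\Gamma=0$. Dirichlet regularity gives
$$y\in W^{2,q}\ \Rightarrow\ \omega\in W^{2,q}\ \Rightarrow\ y\in W^{3,q}.$$
Apply this with $q=2$ and then with $q=4$, and use $W^{3,4}\subset C^2(\overline{\mathcal O})$.

**The equation in $V$.** A symmetric traceless $2\times2$ matrix satisfies $A^2=\frac12|A|^2I$. Hence, as is well known for plane flows, $(A^2,\nabla\phi)=0$ for $\phi\in V$. For $y\in W$, define $F(y)\in V$ by
$$(F(y),\phi)_V=([y,\phi],v(y))-\tfrac12\big((\nu+\beta|A(y)|^2)A(y),A(\phi)\big).$$
By (5) and $H^1\subset L^6$, the map $F:W\to V$ is a continuous polynomial with $\|F(y)\|_V\le C(1+\|y\|_W)^3$. Equation (1) becomes
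$$Y(t)=Y_0+\int_0^t(F(Y)+JU)\,ds+\int_0^tJ\sigma(s,Y)\,d\mathcal W\quad\text{in }V.\tag{8}$$

The right side gives every solution a representative that is continuous in $V$, and we always use it. The norm $\|\cdot\|_W$, extended by $+\infty$, is lower semicontinuous on $V$. So this representative satisfies $\sup_t\|Y(t)\|_W<\infty$ a.s.

## 3. Two deterministic lemmas

**Lemma 1.** *There are constants $\Lambda,C>0$, independent of $n$, such that*
$$(F(y),Ly+\Lambda y)_V\le C\|y\|_W^2\qquad(y\in W_n).$$

*Proof.* Write $A=A(y)$, $\rho=|A|^2$, $w=Ly\in W_n$ and $G=\big\||A|\,|\nabla A|\big\|$.

*The projection contributes only a first order term.* By (6), the field $\Delta y-\nabla^\perp(\zeta\cdot y)$ lies in $H$. Therefore
$$w=-\alpha\operatorname{div}A+h,\qquad h=y+\alpha(I-\mathbb P)\nabla^\perp(\zeta\cdot y).$$
The $L^4$ bound for $\mathbb P$ and (3) give $\|h\|_4\le C\|A\|_4$. Hence
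$$\big\||A|\,|h|\big\|\le C\|A\|_4^2,\qquad \big\||A|\,|w|\big\|\le C\big(G+\|A\|_4^2\big).\tag{9}$$

*An identity for the cubic term.* Write $A=\begin{pmatrix}a&b\\ b&-a\end{pmatrix}$, so that $\rho=2(a^2+b^2)$. Put $\{f,g\}=\partial_1f\,\partial_2g-\partial_2f\,\partial_1g$. Expanding the product gives
$$\operatorname{div}(\rho A)\cdot\operatorname{div}A=\nabla(\rho a)\cdot\nabla a+\nabla(\rho b)\cdot\nabla b+\{\rho a,b\}-\{\rho b,a\}.$$
The first two terms add up to $\frac12\rho|\nabla A|^2+\frac14|\nabla\rho|^2$.

For the last two we use Green's formula $\int_{\mathcal O}\{f,g\}=\int_\Gamma f\,\partial_sg$, which holds for $f,g\in C^1(\overline{\mathcal O})$ by approximation. Their integral is $\int_\Gamma\rho\,(a\,\partial_sb-b\,\partial_sa)$.

On $\Gamma$, the slip condition forces $A=c\,(\mathrm n\otimes\mathrm n-\mathrm t\otimes\mathrm t)$ with $c=A\mathrm n\cdot\mathrm n$. Write locally $\mathrm n=(\cos\vartheta,\sin\vartheta)$, so that $\partial_s\vartheta=\kappa$. Then $(a,b)=c\,(\cos2\vartheta,\sin2\vartheta)$, and
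$$a\,\partial_sb-b\,\partial_sa=2c^2\kappa=\kappa\rho .$$
We have proved
$$(\operatorname{div}(\rho A),\operatorname{div}A)=\tfrac12G^2+\tfrac14\|\nabla\rho\|^2+\int_\Gamma\kappa\rho^2 .$$
By the trace inequality, the last integral is at most $\frac14\|\nabla\rho\|^2+C\|\rho\|^2$ in absolute value. Thus
$$(\operatorname{div}(\rho A),\operatorname{div}A)\ge\tfrac12G^2-C\|A\|_4^4.\tag{10}$$

*Conclusion.* By (4),
$$(F(y),w)_V=([y,w],v(y))+\beta(\operatorname{div}(\rho A),w)+\nu(\Delta y,w).$$
Since $[y,w]\in H$, we may replace $v(y)$ by $w$ in the first term. By (9), that term is
$$([y,w],w)=-(w\cdot\nabla y,w)=-\tfrac12\int_{\mathcal O} w^\top A\,w\le C\big(G+\|A\|_4^2\big)\|w\|.$$
For the second term, use (9), (10) and $|\operatorname{div}(\rho A)|\le C|A|^2|\nabla A|$ to get
$$\beta(\operatorname{div}(\rho A),w)\le-\tfrac{\alpha\beta}2G^2+C\|A\|_4^4+CG\|A\|_4^2 .$$
The third term is at most $C\|y\|_W^2$. Young's inequality absorbs the terms linear in $G$ and leaves
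$$(F(y),Ly)_V\le C_0\|A\|_4^4+C\|y\|_W^2 .$$
On the other hand, $[y,y]=0$ gives $(F(y),y)_V\le-\frac\beta2\|A\|_4^4$. Take $\Lambda=2C_0/\beta$. ∎

**Lemma 2.** *Let $R\ge1$, let $y,\hat y\in W$ have $W$-norm at most $R$, and put $z=y-\hat y$. For $\phi\in W$ and $0<\delta\le1/e$,*
$$|(F(y)-F(\hat y),\phi)_V|\le CR^2\|z\|_V\|\phi\|_W,\tag{11}$$
$$(F(y)-F(\hat y),z)_V\le CR^2\sqrt{\log(1/\delta)}\,\big(\|z\|_V^2+\delta^2\big).\tag{12}$$

*Proof.* Put $S(y)=(\nu+\beta|A(y)|^2)A(y)$. Since $[y,\phi]\in V$,
$$(F(y)-F(\hat y),\phi)_V=([z,\phi],v(\hat y))+([y,\phi],z)_V-\tfrac12(S(y)-S(\hat y),A(\phi)).$$
Bound the first two terms by (5). For the third, use
$$|S(y)-S(\hat y)|\le C\big(1+|A(y)|^2+|A(\hat y)|^2\big)|A(z)|$$
and Hölder's inequality with exponents $4,2,4$. This proves (11).

Now take $\phi=z$. The first term vanishes. The third is nonpositive, because $(\nu+\beta|A|^2)A$ is the gradient of a convex function of $A$. For the second, the product rule gives
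$$|A([y,z])-y\cdot\nabla A(z)|\le C\big(|z|\,|\nabla^2y|+|\nabla y|\,|\nabla z|\big).$$
Since $(y\cdot\nabla A(z),A(z))=0$, we obtain
$$([y,z],z)_V\le CR\|z\|_V^2+CR\,\big\||z|\,|\nabla z|\big\|+C\|z\|_V\big\||\nabla y|\,|\nabla z|\big\|.\tag{13}$$

Let $\theta=1/\log(1/\delta)\in(0,1]$. The Hölder and Sobolev inequalities give
$$\big\||f|\,|\nabla z|\big\|\le\|f\|_{4/\theta}\|\nabla z\|^{1-\theta}\|\nabla z\|_4^\theta\le CR\,\theta^{-1/2}\|f\|_{H^1}\|z\|_V^{1-\theta}.$$
Taking $f=z$ and $f=\nabla y$, we bound the last two terms of (13) by $CR^2\theta^{-1/2}\|z\|_V^{2-\theta}$. Finally, for $x\ge0$,
$$x^{2-\theta}\le\delta^{-\theta}(x^2+\delta^2)=e\,(x^2+\delta^2),$$
as one sees by treating $x\le\delta$ and $x>\delta$ separately. This proves (12). ∎

## 4. Proof of the theorem

We use the following standard form of Gronwall's lemma twice.

**Lemma 3.** *Let $X\ge0$ be continuous and adapted, and let $M$ be a continuous local martingale with $M_0=0$. Let $\xi\ge0$ be a random variable and $a\ge0$ a constant. Suppose that for $t\le T$,*
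$$X_t\le\xi+a\int_0^tX_s\,ds+M_t,\qquad\langle M\rangle_t\le a\int_0^tX_s^2\,ds .$$
*Then for $r\ge1$ we have $\mathbb E\sup_{t\le T}X_t^r\le Ce^{Ca^r}\,\mathbb E\xi^r$, where $C=C(r,T)$.*

*Proof.* Assume $\mathbb E\xi^r<\infty$, and put $X_t^*=\sup_{s\le t}X_s$ and $u(t)=\mathbb E(X_t^*)^r$. The hypotheses survive stopping at the first time that $X\ge j$, and then $X\le\max(j,\xi)$. By monotone convergence we may therefore assume that $u$ is finite.

The Burkholder–Davis–Gundy and Young inequalities give
$$\mathbb E\sup_{s\le t}|M_s|^r\le C\,\mathbb E\Big(X_t^*\,a\int_0^tX_s\,ds\Big)^{r/2}\le\varepsilon u(t)+C_\varepsilon a^r\int_0^tu(s)\,ds .$$
For small $\varepsilon$ this yields $u(t)\le C\,\mathbb E\xi^r+Ca^r\int_0^tu$. Apply the ordinary Gronwall lemma. ∎

### Step 1. The uniform bound

Consider the stochastic differential equation in $W_n$
$$dY_n=P_n(F(Y_n)+JU)\,dt+P_nJ\sigma(t,Y_n)\,d\mathcal W,\qquad Y_n(0)=P_nY_0.\tag{14}$$
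Its coefficients are locally Lipschitz, so it has a unique adapted solution up to an explosion time.

On $W_n$ define
$$E(y)=(y,Ly+\Lambda y)_V=\|Ly\|^2+\Lambda\|y\|_V^2 .$$
This quadratic form is equivalent to $\|y\|_W^2$, uniformly in $n$. With $\phi_n=LY_n+\Lambda Y_n\in W_n$, Itô's formula reads
$$dE(Y_n)=\Big\{2(F(Y_n),\phi_n)_V+2(U,\phi_n)+\sum_{k=1}^mE\big(P_nJ\sigma^k(t,Y_n)\big)\Big\}dt+2(\sigma(t,Y_n),\phi_n)\,d\mathcal W .$$

Put $X=1+E(Y_n)$. We have $\|\phi_n\|^2+\|\sigma(t,Y_n)\|^2\le CX$ and $E(P_nJf)\le C\|f\|^2$. By Lemma 1, the drift is at most $CX+\|U\|^2$. The quadratic variation has density at most $CX^2$.

Apply Lemma 3 with $r=p/2$ to $X$ stopped at the first time that $X\ge j$, and let $j\to\infty$. This excludes explosion and gives
$$\mathbb E\sup_{t\le T}\|Y_n(t)\|_W^p\le CD_p\qquad\text{for all }n.\tag{15}$$

### Step 2. Convergence and uniqueness

Let $n<\ell\le\infty$, with $n$ so large that $\delta:=\delta_n\le1/e$. If $\ell=\infty$, let $Y_\infty$ be any given solution and put $P_\infty=I$. For $R\ge1$ set
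$$Z=Y_\ell-Y_n,\qquad Q=P_\ell-P_n,\qquad\tau=T\wedge\inf\{t:\ \max(\|Y_n(t)\|_W,\|Y_\ell(t)\|_W)>R\}.$$
Closed balls of $W$ are closed in $V$. So $\tau$ is a stopping time for $(\mathcal F_{t+})$, a filtration for which $\mathcal W$ is still a Wiener process.

Since $P_\ell Z=Z$, Itô's formula in the Hilbert space $V$ gives
$$d\|Z\|_V^2=\Big\{2(F(Y_\ell)-F(Y_n),Z)_V+2(F(Y_n)+JU,QZ)_V+\|\Sigma\|_V^2\Big\}dt+2(\Sigma,Z)_V\,d\mathcal W,$$
where
$$\Sigma=P_\ell J\big(\sigma(t,Y_\ell)-\sigma(t,Y_n)\big)+QJ\sigma(t,Y_n).$$

For $t<\tau$, the first drift term is bounded by (12). By (7) we have $\|Qu\|_V\le C\delta\|u\|_W$, so for $t<\tau$ also
$$|(F(Y_n)+JU,QZ)_V|\le C_R\,\delta\,(1+\|U\|),\qquad\|\Sigma\|_V^2\le C_R\big(\|Z\|_V^2+\delta^2\big).$$
Thus Lemma 3 applies to $X_t=\|Z(t\wedge\tau)\|_V^2+\delta^2$, with
$$r=1,\qquad a=C_R\sqrt{\log(1/\delta)},\qquad\xi=C_R\,\delta\Big(1+\|Y_0\|_W^2+\int_0^T\|U\|^2dt\Big).$$
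It yields
$$\mathbb E\sup_{t\le\tau}\|Z(t)\|_V^2\le C_RD_2\,\delta_n\exp\Big(C_R\sqrt{\log(1/\delta_n)}\Big)=:\varepsilon_n(R).$$
The bound is independent of $\ell$. For fixed $R$ it tends to $0$ as $n\to\infty$, because $\sqrt{\log(1/\delta)}=o(\log(1/\delta))$ as $\delta\to0$.

For every $\eta>0$ we conclude that
$$P\Big(\sup_{t\le T}\|Y_\ell-Y_n\|_V>\eta\Big)\le\frac{\varepsilon_n(R)}{\eta^2}+P\Big(\sup_{t\le T}\|Y_n\|_W>R\Big)+P\Big(\sup_{t\le T}\|Y_\ell\|_W>R\Big).$$
Let $n\to\infty$ and then $R\to\infty$, using (15).

* Taking the supremum over finite $\ell>n$ shows that $(Y_n)$ is Cauchy in probability in $C([0,T];V)$. Call its limit $Y$.
* Taking $\ell=\infty$, and using $\sup_t\|Y_\infty\|_W<\infty$ a.s., shows that every solution equals $Y$. This proves uniqueness.

### Step 3. The limit is a solution

The process $Y$ is adapted and continuous in $V$. Along an a.s. convergent subsequence, lower semicontinuity, Fatou's lemma and (15) give
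$$\mathbb E\sup_{t\le T}\|Y(t)\|_W^p\le CD_p .$$
In particular, the random variables $R_n=1+\sup_t\|Y_n\|_W+\sup_t\|Y\|_W$ are bounded in probability. Moreover $d_n=\sup_t\|Y_n-Y\|_V$ tends to $0$ in probability.

Fix $i$. By (11) and the Lipschitz condition,
$$\int_0^T|(F(Y_n)-F(Y),e_i)_V|\,dt\le C_iR_n^2d_n,\qquad\int_0^T|(\sigma(t,Y_n)-\sigma(t,Y),e_i)|^2dt\le C_id_n^2 .$$
Both right sides tend to $0$ in probability. Hence, when (14) is paired with $e_i$ in $V$, the drift integral and the stochastic integral converge in probability, uniformly in $t$. The limit is (8) paired with $e_i$. Since the $e_i$ span a dense subspace of $V$, the process $Y$ satisfies (8). The theorem is proved. ∎

**Remark (the disc).** The exclusion of the disc was used only to obtain (9). On a disc, Korn's inequality gives $\|h\|_4\le C(\|A\|_4+\|y\|)$ instead, so Lemma 1 holds with an extra term $C\|y\|_V^4$ on the right.

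Since $(F(y),y)_V\le0$, Step 1 with $\|y\|_V^2$ in place of $E(y)$ and with $r=p$ gives
$$\mathbb E\sup_{t\le T}\|Y_n\|_V^{2p}\le CD'_p,\qquad D_p':=\mathbb E\Big(1+\|Y_0\|_V^2+\int_0^T\|U\|^2dt\Big)^p .$$
Now repeat Step 1 for $E$, adding $C\int_0^T\|Y_n\|_V^4dt$ to $\xi$. This gives (15) with $D_p+D_p'$ in place of $D_p$, and Steps 2 and 3 are unchanged. So the theorem holds on a disc, with this modified bound, whenever $D'_p<\infty$. In particular, under the hypotheses of [CDG] the assumption that the domain is not axisymmetric is unnecessary.
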